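# GENERALIZED EQUATIONS OVER GROUPS WITH TORSION

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Klyachko proved that every unimodular generalized equation over a torsion-free group is solvable. We show that the coefficient group may be arbitrary, provided that the coefficients have infinite order or that their product survives in some torsion-free quotient. Both statements follow from a Freiheitssatz for one-relator products of two arbitrary groups. We also solve all proper powers of unimodular generalized equations over all groups, and two classes of weakly unimodular equations for which the strong unique product property is not required.

*Key words*: equations over groups, one-relator products, Freiheitssatz, unique product property.

## 1. Introduction

Following [11], a *generalized equation* over a group $G$ with *variable group* $T$ is an expression
$$w\equiv g_1t_1g_2t_2\dots g_nt_n=1,\qquad g_i\in G,\ t_i\in T. \tag{1}$$
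A *solution* is a homomorphism from $T$ to an overgroup of $G$ under which (1) becomes true. We call a solution *faithful* if it is injective. Thus (1) is solvable if and only if $G$ embeds in $(G*T)/\langle\!\langle w\rangle\!\rangle$, and it has a faithful solution if and only if both $G$ and $T$ embed.

A group has the *unique product property* (UP) if, for all finite nonempty subsets $X,Y$, some element has exactly one decomposition $xy$ with $x\in X$, $y\in Y$. It has the *strong* UP property if, whenever $|Y|\ge2$, there are two such elements with different factors $y$. Left-orderable groups have both properties, and each property implies that the group is torsion-free.

We call an element $z$ of a group $L$ *unimodular* if $\langle z\rangle$ is infinite and normal in $L$, and $L/\langle z\rangle$ has the strong UP property. Put $t=\prod t_i$. Equation (1) is called

- *unimodular* if $t$ is unimodular in $T$;
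- *weakly unimodular* if $\langle t\rangle$ is infinite and normal, and $T/\langle t\rangle$ is torsion-free;
- *nonsingular* if $\langle t\rangle$ is infinite and normal.

The main theorem of [11] amounts to the following statement. The case $T=\mathbb Z$ was proved in [10], and a further version for torsion-free groups appears in [12].

**Theorem K** [11]. *Every unimodular generalized equation over a torsion-free group is solvable.*

For ordinary equations, torsion is no longer an obstacle. Howie's conjecture [8] has recently been proved in the preprint [18].

**Theorem H** [18]. *A system of ordinary equations over an arbitrary group has a solution in an overgroup if the rows of its matrix of exponent sums are linearly independent over $\mathbb Q$.*

This is stated in [18] for finite systems. The infinite case follows, because every consequence of a system is a consequence of a finite subsystem.

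Theorem H solves (1) when some homomorphism $T\to\mathbb Q$ is nonzero on $t$. Combined with the covering argument of Nitsche and Thom [17], it also solves every system whose presentation complex, with the coefficients erased, has a covering with $H_2=0$. These results do not contain Theorem K. For example, let $T$ be the Heisenberg group on $x,y$, and let $t=[x,y]$. Then $t$ is unimodular, but it dies in every abelian quotient. Also, the complex of $\langle x,y\mid [t,x],[t,y],t\rangle$ is homotopy equivalent to a wedge of a torus and two spheres, so all its coverings have $H_2\ne0$.

Other known theorems make no assumption on $t$, but they exclude torsion. If $w$ is not conjugate into a factor, then a faithful solution exists when $G$ and $T$ are locally indicable (Brodskii [1], Howie [8]). Chen and Lodha [3] extended this to left-orderable groups.

In the next three theorems, the group $G$ is arbitrary.

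**Theorem 1.** *A unimodular generalized equation* (1) *has a faithful solution in each of the following cases:*

(a) *$w$ is cyclically reduced and all $g_i$ have infinite order;*

(b) *$\prod g_i$ has nontrivial image in some torsion-free quotient of $G$.*

If $\prod g_i=1$, then the trivial homomorphism is a solution. So case (b) contains Theorem K. Note that this case allows coefficients of finite order.

For proper powers, no condition on the coefficients is needed.

**Theorem 2.** *If $w=1$ is a unimodular generalized equation and $k\ge2$, then the equation $w^k=1$ is solvable.*

For $T=\mathbb Z$, this is a theorem of Klyachko and Lurye [13].

Question 1 of [11] asks whether weakly unimodular equations over torsion-free groups are solvable. We give a partial answer.

**Theorem 3.** *A weakly unimodular generalized equation* (1) *has a faithful solution in each of the following cases:*

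(a) *some homomorphism $G\to\mathbb Z$ takes $\prod g_i$ to $1$;*

(b) *$\prod g_i$ has infinite order in $G/[G,G]$, and $T/\langle t\rangle$ is elementary amenable or has the UP property.*

Torsion-free elementary amenable groups need not have the UP property [19].

To state the main theorem, we need two more notions.

**Definition.** A word $u\in A*B$ is *quasi-unimodular* if some homomorphism $\pi\colon A*B\to L$ takes it to a unimodular element of $L$. A *reduction* of $w\in G*T$ is its image in $\overline G*\overline T$, where $\overline G$ and $\overline T$ are quotients of $G$ and $T$.

**Main theorem.** *Let $G$ and $T$ be arbitrary groups. Suppose that some reduction of $w\in G*T$ is conjugate to a positive power of a cyclically reduced quasi-unimodular word $c_1\dots c_m$, where $m\ge2$ and all syllables $c_j$ have infinite order. Then the equation $w=1$ has a faithful solution.*

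Theorems 1 and 3(a) are special cases. In all of them $T$ is torsion-free, and we take $\overline T=T$. For Theorem 1, let $\overline G$ be $G$ in case (a) and the given torsion-free quotient in case (b), and let $\pi$ be the projection onto $T$. For Theorem 3(a), let $\overline G=\mathbb Z$, and let $\pi$ be the projection onto $\overline G$. In cases 1(b) and 3(a) the reduction projects nontrivially to both factors, so $m\ge2$.

The proof of the main theorem has two steps. One of them uses Theorem H to pass from a reduction back to the original equation. The other is the following lemma.

**Lemma 1.** *Let $A$ and $B$ be arbitrary groups, and let $u=c_1\dots c_m\in A*B$, $m\ge2$, be a cyclically reduced quasi-unimodular word. Suppose that either $k\ge2$, or $k=1$ and all $c_j$ have infinite order. Put $S=(A*B)/\langle\!\langle u^k\rangle\!\rangle$. Then*

(i) *$A$ and $B$ embed in $S$;*

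(ii) *if $k=1$, then any equality $\prod h_\nu u^{\varepsilon_\nu}h_\nu^{-1}=1$ in $A*B$, where $\varepsilon_\nu=\pm1$, implies that $\sum\varepsilon_\nu h_\nu=0$ in $\mathbb ZS$.*

Theorem 2 follows from (i). Indeed, a unimodular $w$ is not conjugate into $G$, and if it is conjugate into $T$, then the trivial homomorphism is a solution.

For ordinary unimodular equations over torsion-free groups, (ii) is essentially the asphericity theorem of Forester and Rourke [5]. The role of coefficients of infinite order is already visible in [10] and [4]. Our proof of Lemma 1 is a count related to Klyachko's car-crash argument [10], [9], to stackings [16], and to Chen's estimates for surfaces [2]. The strong UP property is used as in [11].

Lemma 1 does not depend on Theorem H. Hence neither do Theorems 1(a) and 2, which follow from (i) alone. If $G$ and $T$ are residually finite, then Theorem H can be replaced everywhere by the Gerstenhaber–Rothaus theorem [6].

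**Notation.** The symbols $\langle X\rangle$ and $\langle\!\langle X\rangle\!\rangle$ denote the subgroup generated by $X$ and its normal closure. The derived series of $R$ is $R=R^{(0)}\supseteq R^{(1)}\supseteq\dots$. For a real number $a$, we put $a^+=\max(a,0)$. We call an element $\alpha\in\mathbb ZS$ *regular* if $\beta\alpha\ne0$ for every nonzero $\beta\in\mathbb ZS$.

## 2. Proof of the main theorem

Let $\rho\colon G*T\to S$ be a homomorphism. There is a unique map $\partial\colon G*T\to\mathbb ZS$ such that
$$\partial(vv')=\partial v+\rho(v)\,\partial v',\qquad \partial g=0\quad(g\in G),\qquad \partial b=1-\rho(b)\quad(b\in T).$$
For the word (1), we have
$$\partial w=\sum_{i=1}^n(p_i-q_i),\qquad\text{where }\ p_i=\rho(g_1t_1\dots t_{i-1}g_i),\quad q_i=p_i\,\rho(t_i). \tag{2}$$
If $\rho$ factors through $\overline G*\overline T$, then $w$ and its reduction have the same derivative. On $R=\ker\rho$ the map $\partial$ is additive, and
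$$\partial(hrh^{-1})=\rho(h)\,\partial r\qquad(r\in R,\ h\in G*T). \tag{3}$$

First we recall a standard fact.

**Lemma 2.** *If $\rho$ is injective on both factors, then $R$ is free, and an element $r\in R$ satisfies $\partial r=0$ if and only if $r\in[R,R]$.*

**Proof.** The edges of the Bass–Serre tree of $G*T$ are the elements $h\in G*T$, with $h$ directed from $hG$ to $hT$. The group $R$ acts freely on this tree. Hence it is the fundamental group of the quotient graph, whose edge set is $\rho(G*T)$. By (2), $\partial r$ is the 1-chain traced by the loop representing $r$. The first homology group $R/[R,R]$ of a graph embeds in its group of 1-chains. ∎

The next lemma adapts the covering construction of [17], which goes back to Levin [15]. Here the coefficients may act nontrivially on the sheets of the covering, and the unknowns are conjugators between the two factors.

**Lemma 3.** *If $\rho(w)=1$ and $\partial w$ is regular, then equation* (1) *has a faithful solution.*

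**Proof.** Consider the following system of ordinary equations over $G\times T$, in unknowns $x_s$, $s\in S$:
$$\prod_{i=1}^n g_i\,x_{sp_i}\,t_i\,x_{sq_i}^{-1}=1,\qquad s\in S. \tag{4}$$
By (2), the row of exponent sums of the equation with index $s$ is $s\,\partial w\in\mathbb ZS$. These rows are linearly independent, since $\partial w$ is regular. By Theorem H, the system has a solution $(x_s)$ in a group $H\supseteq G\times T$.

Define right actions of $G$ and $T$ on the set $H\times S$ by
$$(h,s)\cdot g=\bigl(hg,\ s\rho(g)\bigr),\qquad (h,s)\cdot b=\bigl(h\,x_s\,b\,x_{s\rho(b)}^{-1},\ s\rho(b)\bigr)\qquad(g\in G,\ b\in T).$$
The action of $G$ is clearly faithful. If $b\in T$ fixes $(h,s)$, then $\rho(b)=1$ and $x_sbx_s^{-1}=1$, so $b=1$. Thus $G$ and $T$ embed in the symmetric group of $H\times S$.

The word $w$ fixes the second coordinate of $(h,s)$ and multiplies the first by the left-hand side of (4). So $w$ acts trivially. ∎

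Now we prove the main theorem. Let the given reduction be $\overline w=hu^dh^{-1}$, where $u=c_1\dots c_m$ and $d\ge1$. Put
$$R=\langle\!\langle u\rangle\!\rangle\triangleleft\overline G*\overline T,\qquad S=(\overline G*\overline T)/R,$$
and let $\rho$ denote the natural homomorphisms to $S$. By Lemma 1(i), $\overline G$ and $\overline T$ embed in $S$.

We claim that $\partial u$ is regular. Suppose that $\beta\,\partial u=0$. Write $\beta=\sum\varepsilon_\nu\rho(h_\nu)$ with $\varepsilon_\nu=\pm1$, and put
$$r=\prod h_\nu u^{\varepsilon_\nu}h_\nu^{-1}.$$
We call $\beta$ the *sum* of this decomposition of $r$. By (3), $\partial r=\beta\,\partial u=0$, so $r\in[R,R]$ by Lemma 2.

A commutator of two elements of $R$ has a decomposition into conjugates of $u^{\pm1}$ with sum zero. Hence so does $r^{-1}$. Concatenating the decompositions of $r$ and $r^{-1}$, we obtain a decomposition of $1$ with sum $\beta$. Lemma 1(ii) gives $\beta=0$, which proves the claim.

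Therefore $\partial w=d\,\rho(h)\,\partial u$ is regular, and Lemma 3 applies. The main theorem is proved.

For Theorem 3(b), we obtain regularity from the absence of zero divisors. Let $\mathcal K$ be either the class of UP groups or the class of torsion-free elementary amenable groups. Each class contains the torsion-free abelian groups and is closed under subgroups and extensions. Integral group rings of groups in $\mathcal K$ have no zero divisors. This is immediate for UP groups, and it is a theorem of Kropholler, Linnell and Moody [14] for the second class.

**Lemma 4.** *Let $\rho\colon G*T\to S$ be a homomorphism with $S\in\mathcal K$ and $\rho(w)=1$. If the reduction $\overline w\in\rho(G)*\rho(T)$ is not the identity, then equation* (1) *has a faithful solution.*

**Proof.** The kernel $R$ of $\rho(G)*\rho(T)\to S$ is free by Lemma 2, and it contains $\overline w$. Free groups are residually solvable, so $\overline w\in R^{(i)}\setminus R^{(i+1)}$ for some $i\ge0$. Put
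$$S'=(\rho(G)*\rho(T))/R^{(i)}.$$
The factors of the derived series of $R$ are free abelian, so $S'\in\mathcal K$. By Lemma 2, the derivative of $\overline w$ in $\mathbb ZS'$ is nonzero, and hence regular. Apply Lemma 3 to the homomorphism $G*T\to S'$. ∎

**Proof of Theorem 3(b).** Choose a homomorphism $\varphi\colon G\to\mathbb Q$ with $\varphi(\prod g_i)\ne0$. Each element of $T$ conjugates $t$ to $t^{\pm1}$; let it act on $\mathbb Q$ by the same sign. Then $\varphi$ and the identity map of $T$ define a homomorphism $G*T\to\mathbb Q\rtimes T$. It takes $w$ to $(\mu,t)$ for some $\mu\in\mathbb Q$.

Every element of $\mathbb Q\rtimes T$ acts on the abelian normal subgroup $\mathbb Q\times\langle t\rangle$ trivially or by inversion. So the cyclic subgroup generated by $(\mu,t)$ is normal. It meets $\mathbb Q$ trivially, and the quotient $S$ by this subgroup is an extension of $\mathbb Q$ by $T/\langle t\rangle$. Thus $S\in\mathcal K$.

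The resulting homomorphism $\rho\colon G*T\to S$ kills $w$. The reduction $\overline w$ is not the identity, because its projection to $\rho(G)$ is $\varphi(\prod g_i)\neq0$. Apply Lemma 4. ∎

## 3. Proof of Lemma 1

Let $\pi\colon A*B\to L$ take $u$ to a unimodular element $z$, and put $Q=L/\langle z\rangle$. Then $\pi$ induces a homomorphism $S\to Q$.

Extend the sequence $c_j$ periodically to all $j\in\mathbb Z$, and define $u_j$ by $u_0=1$, $u_j=u_{j-1}c_j$. Put $\lambda_j=\pi(u_j)$, so that
$$\lambda_{j+m}=z\lambda_j. \tag{5}$$
We call residues modulo $m$ *types*. The image $x_j\in Q$ of $\lambda_j$ depends only on the type of $j$. Put $X=\{x_1,\dots,x_m\}$.

Fix $x\in X$ and a preimage $\lambda\in L$ of $x$. Since $z$ has infinite order, (5) shows that each type $j$ with $x_j=x$ contains exactly one integer $p$ with $\lambda_p=\lambda$. Comparing these integers gives a linear order $\prec$ on the types $j$ with $x_j=x$. By (5), this order does not depend on the choice of $\lambda$.

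**Pictures.** Take complexes with fundamental groups $A$ and $B$, and join their base points by a segment with midpoint $o$. Call the resulting space $\mathcal X$. Represent each $c_j$ by a loop at $o$ that runs into the corresponding complex and meets $o$ only at its ends. Attach a 2-cell along $(c_1\dots c_m)^k$ to obtain a space $\mathcal Y$ with fundamental group $S$.

An equality
$$a=\prod h_\nu u^{k\varepsilon_\nu}h_\nu^{-1},\qquad a\in A\cup B, \tag{6}$$
gives, in the usual way, a *picture*. This is a map from a plane disc to $\mathcal Y$ with the following properties.

- The boundary is mapped to a loop representing $a$ in the complex of the corresponding factor.
- Finitely many disjoint interior discs, the *vertices*, are mapped by the characteristic map of the 2-cell. A vertex $v$ has sign $\varepsilon_v=\pm1$ according to its orientation.
- The rest of the disc is mapped to $\mathcal X$, transversely to $o$.

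The preimage of $o$ consists of closed curves, which we ignore, and arcs joining vertices, which we call *edges*. Each vertex has $km$ half-edges. The half-edge reached after reading $u_j$ has *type* $j$ modulo $m$. The half-edges divide the boundary of the vertex into *corners*. A corner of type $j$ reads $c_j$; it begins at a half-edge of type $j-1$ and ends at one of type $j$.

Lift the picture to the universal cover of $\mathcal Y$, where the preimages of $o$ are identified with the elements of $S$. The starting point of a vertex $v$ lifts to an element $s_v\in S$. For the picture of (6), these elements are the images of the $h_\nu$. The *label* $y_v$ of $v$ is the image of $s_v$ in $Q$. The *colour* of a half-edge of type $j$ at $v$ is $y_vx_j$. The two halves of an edge have the same colour, since the edge lifts to a single point.

A *dipole* is an edge whose halves have the same type $j$. At both ends of a dipole, the corner of type $j$ lies on the side of the edge that is mapped towards the factor containing $c_j$. So the two end vertices $v,v'$ have opposite signs, and in particular they are distinct.

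The boundary of a small disc around these two vertices and the edge reads a word followed by its inverse. We can therefore redefine the map on this disc so that both vertices disappear. This changes neither $a$ nor the elements $s_v$ of the other vertices. If $k=1$, then $s_vu_j=s_{v'}u_j$, so $\sum\varepsilon_vs_v$ is also unchanged.

A picture without vertices has $a=1$ and $\sum\varepsilon_vs_v=0$. Thus both assertions of Lemma 1 follow by induction once we show that *every picture with at least one vertex contains a dipole*. Suppose that some picture has a vertex but no dipole.

**Clusters.** Consider the plane graph formed by all vertices and by those edges whose end vertices have equal labels. We call its connected components *clusters*. A cluster is *solid* if its bounded faces contain no vertices of the picture.

**Lemma 5.** *If $C$ is a solid cluster with label $y$ and $x\in X$, then some edge of colour $yx$ joins $C$ to a vertex with a different label.*

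**Proof.** Suppose not, and let $N$ be the number of vertices of $C$.

The halves of an edge of $C$ have distinct types $i,j$ with $x_i=x_j$. Call the half whose type is larger with respect to $\prec$ *late*. Let $l_j$ be the number of late half-edges of type $j$. Then $C$ has $\sum_jl_j$ edges.

By our supposition, all half-edges of colour $yx$ at the vertices of $C$ belong to edges of $C$. Among the types $j$ with $x_j=x$, the smallest therefore has $l_j=0$ and the largest has $l_j=kN$. Summing cyclically over all types, we get
$$\sum_j(l_j-l_{j-1})^+\ge kN. \tag{7}$$

Consider a bounded face of $C$. It contains no vertices, and hence no other edges of the picture. So its boundary consists of corners and edges alternately. The face is mapped to $\mathcal X$, so the product of the letters $c_j^{\pm1}$ read around it is trivial in $A*B$.

Walk around the face, and assign to each endpoint of each corner an integer *time* belonging to its type. Choose the first time arbitrarily within its type, and then follow two rules.

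1. Passing a corner forwards increases the time by 1, and passing it backwards decreases the time by 1.
2. Passing along an edge replaces the time $p$ by the unique integer $q$ of the new type with $\lambda_q=\lambda_p$.

During the walk, $\lambda_{\text{time}}$ is multiplied on the right by the images of the letters read. After a full circuit, both this element and the type return to their initial values. By (5), so does the time. Note that the two times at the ends of an edge are different, and the larger one belongs to the late half.

Let $K$ be the largest time on the face, and let $j$ be its type. We say that the face has type $j$. Call a corner of the face a *top corner* if it ends at time $K$. Top corners have type $j$, and the half-edge at the end of each top corner is late.

A top corner begins at time $K-1$. The half-edge at its beginning is also late, unless the other end of that edge has time $K$. In the latter case, that other end is the end of a top corner. So one of the following holds.

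- Some top corner has late half-edges at both its beginning and its end. We call such a face *ordinary*.
- All corners of the face are top corners, and they are directed coherently. We call such a face a *wheel*.

If a wheel of type $j$ has $r$ corners, then $c_j^r=1$. Hence $r\ge2$, and there are no wheels when $k=1$.

Let $f_j$ and $\omega_j$ be the numbers of ordinary faces and wheels of type $j$. Distinct corners have distinct beginnings and distinct ends, so
$$f_j\le l_{j-1},\qquad f_j+2\omega_j\le l_j. \tag{8}$$
In particular, $l_j-f_j\ge(l_j-l_{j-1})^+$. By (7),
$$\sum_j(l_j-f_j)\ge kN. \tag{9}$$

On the other hand, Euler's formula for the connected plane graph $C$ gives
$$N-1=\sum_j(l_j-f_j-\omega_j).$$
If $k=1$, then all $\omega_j$ vanish, and the right-hand side is at least $N$ by (9). If $k\ge2$, then $\omega_j\le(l_j-f_j)/2$ by (8), and the right-hand side is at least $kN/2\ge N$. Both cases are impossible. ∎

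We now choose a nonempty family $\mathcal C$ of solid clusters and a finite set $Y\subseteq Q$.

If all clusters are solid, let $\mathcal C$ consist of all of them, and let $Y$ be the set of their labels.

Otherwise, among the bounded faces of clusters that contain a vertex, choose a face $F$ containing the fewest vertices. Let $C_0$ be the cluster of which $F$ is a face, and let $y_0$ be its label. Let $\mathcal C$ consist of the clusters lying in $F$. They are solid by the choice of $F$. Let $Y$ consist of their labels and $y_0$.

In both cases, every edge leaving a cluster of $\mathcal C$ ends at a vertex whose label lies in $Y$.

There is a uniquely decomposable element $yx\in YX$ such that $y$ is the label of a cluster $C\in\mathcal C$. This is obvious if $|Y|=1$. If $|Y|\ge2$, apply the strong UP property to $X^{-1}Y^{-1}$. It gives two uniquely decomposable elements of $YX$ with different first factors, and at most one element of $Y$ is not the label of a cluster in $\mathcal C$.

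By Lemma 5, an edge of colour $yx$ joins $C$ to a vertex with label $y'\in Y\setminus\{y\}$. Computing the colour at the other end, we obtain $yx=y'x'$ for some $x'\in X$. This contradicts uniqueness. Lemma 1 is proved.

## 4. Concluding remarks

Lemma 3 can be combined with other asphericity results. Let $A$ and $B$ be left-orderable, and let $u\in A*B$ be neither a proper power nor conjugate into a factor. Then the factors embed in $S=(A*B)/\langle\!\langle u\rangle\!\rangle$ by [3]. By [7], the space $\mathcal Y$ built from aspherical complexes for $A$ and $B$, with $k=1$, is aspherical.

In its universal cover, collapse each lift of these two complexes to a point. The result is a contractible 2-complex whose second boundary map is right multiplication by $\partial u$. So $\partial u$ is regular. As in Section 2, it follows that *equation* (1) *has a faithful solution whenever some reduction with left-orderable factors is not conjugate into a factor*.

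The statement one would most like to have would answer Questions 1–3 of [11] at once. We have neither proved nor disproved it.

**Question 1.** *Is every nonsingular generalized equation over an arbitrary group solvable?*

Faithful solutions cannot be expected in this generality: if $g$ has finite order, then the equation $gt=1$ has none. For the same reason, the condition on the syllables cannot be removed from the main theorem. In the proof, it is needed only to exclude wheels.

Our results leave the following special cases open.

**Question 2.** *Is every unimodular generalized equation over a finite group solvable, at least when the variable group is the Heisenberg group?*

**Question 3.** *Does Theorem 3*(b) *hold for every torsion-free quotient $T/\langle t\rangle$?*
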